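\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{A1}{\sc Assumption A1}
\newtheorem*{A2}{\sc Assumption A2}
\newtheorem*{A3}{\sc Assumption A3}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ph}{\widehat{\mathbb P}}
\newcommand{\Eh}{\widehat{\mathbb E}}
\newcommand{\Pih}{\widehat\Pi}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Power-Law Correlations in the Steady State of the $q$-Model}
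\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the large-distance asymptotics of the first nontrivial correlation function in the steady state of the $q$-model of bead packs. For the triangular packing this proves the $r^{-5}$ law predicted by Snoeijer and van Leeuwen and identifies its amplitude. For the face-centered cubic packing it disproves their $r^{-4}$ law and replaces it by an explicit term of order $r^{-5}$. With two neighbors, the steady state has power-law correlations unless the splitting law is a Beta distribution.
\end{abstract}

\maketitle

\section{Introduction and main results}

The $q$-model \cite{Liu,Cop} describes how weight is carried through a pile of beads. Each bead splits its load at random among the beads on which it rests. If depth is read as time, this is a Markov process that transports a conserved mass. The splitting fractions can also be read as the transition probabilities of a random walk in a space-time random environment, and the steady state is then the invariant density of the environment seen from the walk. For Dirichlet fractions the steady state is a product measure. In this paper we determine how distant loads are correlated for other fractions.

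Fix $d\ge1$ and let $S=\{0,e_1,\dots,e_d\}\subset\Z^d$. After a shear, $d=1$ is the triangular packing and $d=2$ is the face-centered cubic (fcc) packing. An {\sl environment} is a family $\w=(\w_{n,x})_{n\in\Z,x\in\Z^d}$ of probability vectors on $S$. A walk that is at $x$ at time $n$ jumps to $x+z$ with probability $\w_{n,x}(z)$. Let $K_{m,n}(y,x)$ be its probability to go from $y$ at time $m$ to $x$ at time $n$. Let $E^\w_y$ be the expectation for the walk $(X_n)$ started from $y$ at time $0$.

\begin{A1}
Under $\P$ the vectors $\w_{n,x}$ are i.i.d., and $p(z)=\E[\w_{0,0}(z)]>0$ for all $z\in S$.
\end{A1}

The sums $f_n(x)=\sum_yK_{-n,0}(y,x)$ form a nonnegative martingale in $n$. The {\sl steady state} is the field
\[f(x)=\lim_{n\to\infty}f_n(x),\qquad x\in\Z^d.\]
In a pile of beads of unit weight, the loads in the $n$-th layer have the law of $f_0+\dots+f_{n-1}$. Thus $f$ is the limit in law of load divided by depth. We write $f_n$ and $f$ also for the values at $x=0$.

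Let $v$ and $\cD$ be the mean and the covariance matrix of $p$, and let $\xi_{n,x}=\sum_zz\,\w_{n,x}(z)-v$ be the centered local drift. For $h:\Z^d\to\R$ put $\nabla h(y)=(h(y+e_a)-h(y))_{1\le a\le d}$. The constants $C<\infty$ and $\eta>0$ may change from line to line.

\begin{example}\label{dirichlet}
Let $\alpha>0$, and under $\Ph$ let the $\w_{n,x}$ be independent Dirichlet vectors with parameters $(\alpha p(z))_{z\in S}$. Let the $\Gamma(y)$ be i.i.d.\ Gamma variables with shape $\alpha$ and mean $1$, independent of $\w$. The products $\Gamma(y)\w_{0,y}(z)$ are then independent Gamma variables with shapes $\alpha p(z)$ and a common scale. Hence the field $\sum_y\Gamma(y)K_{0,1}(y,\cdot)$ has the same law as $\Gamma$. It follows that under $\Ph$ the steady state has the law of $\Gamma$; see Lemma \ref{dirlemma}.
\end{example}

We compare $\P$ with the Dirichlet law that has the same covariances. Hats always refer to that law.

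\begin{A2}
There is an $\alpha\in(0,\infty)$ such that, with $\sigma^2=1/(\alpha+1)$,
\[\operatorname{Cov}\big(\w_{0,0}(z),\w_{0,0}(z')\big)=\sigma^2\big(p(z)\mathbf 1\{z=z'\}-p(z)p(z')\big).\]
\end{A2}

Suppose $d=1$, or suppose the law of $\w_{0,0}$ is invariant under permutations of $S$, as it is in \cite{Cop,SvL}. Then the covariance automatically has this form with some $\sigma^2\in[0,1]$. In these cases A2 excludes only a nonrandom $\w_{0,0}$ and the critical model, in which $\w_{0,0}$ is almost surely a point mass.

\begin{A3}
The law of $\w_{0,0}$ is not the Dirichlet law of Example \ref{dirichlet}.
\end{A3}

Let $k$ be the lowest order at which the joint moments of $\w_{0,0}$ differ under $\P$ and $\Ph$. By A2 and A3, $3\le k<\infty$. The discrepancy is the nonzero symmetric $k$-linear form
\[\tau(a_1,\dots,a_k)=\E\prod_{i=1}^k(a_i\cdot\xi_{0,0})-\Eh\prod_{i=1}^k(a_i\cdot\xi_{0,0}),\qquad a_i\in\R^d.\]
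We will see that the joint moments of $f$ of order less than $k$ are those of the i.i.d.\ field $\Gamma$. So the first quantity of interest is
\[c(\bx)=\E\prod_{i=1}^kf(x_i)-\hat\rho(\bx),\qquad\hat\rho(\bx)=\Eh\prod_{i=1}^k\Gamma(x_i),\qquad\bx=(x_1,\dots,x_k).\]
Unless all the $x_i$ coincide, $c(\bx)$ is the joint cumulant of $f(x_1),\dots,f(x_k)$. If the $x_i$ are distinct, then $\hat\rho(\bx)=1$ and $c(\bx)=\E\prod_i(f(x_i)-1)$.

Let $\Psi$ be the random $d\times d$ matrix whose $a$-th row is
\[\lim_{n\to\infty}\big(E^\w_{e_a}[X_n]-E^\w_0[X_n]\big).\]
We show in Section \ref{gradient} that this limit exists in every $L^r(\Ph)$. Let $\varphi_t$ be the centered Gaussian density with covariance $t\cD$, and let $\partial\varphi_t$ be its gradient. Define
\begin{align}
A(a_1,\dots,a_k)&=\E[f^k]\;\Eh\big[\tau(\Psi a_1,\dots,\Psi a_k)\big],\label{defA}\\
G(\bx)&=\int_0^\infty\!\!\int_{\R^d}A\big(-\partial\varphi_t(x_1-y),\dots,-\partial\varphi_t(x_k-y)\big)\,dy\,dt.\label{defG}
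\end{align}
The function $G$ is invariant under a common translation of the $x_i$ and is smooth away from $\{x_1=\dots=x_k\}$. It is homogeneous of degree $-\gamma$, where
\[\gamma=k(d+1)-d-2.\]

\begin{theorem}\label{main}
Assume A1--A3. There are $C<\infty$ and $\eta>0$ such that every $\bx\in(\Z^d)^k$ of diameter $L=\max_{i,j}|x_i-x_j|\ge1$ satisfies
\[\big|c(\bx)-\hat\rho(\bx)G(\bx)\big|\le CL^{-\gamma-\eta}.\]
Moreover, $G$ vanishes identically if and only if $A=0$.
\end{theorem}

For the two physical packings the amplitude reduces to a one-site moment. Write $\bar x=(x_1+\dots+x_k)/k$.

\begin{corollary}[Triangular packing]\label{tri}
Let $d=1$, and let $q=\w_{0,0}(1)$ be neither constant nor $\{0,1\}$-valued. If $q$ has a Beta law, the $f(x)$ are independent. Otherwise $\gamma=2k-3$,
\[A=\big(\E[q^k]-\Eh[q^k]\big)\,\E[f^k]\prod_{j=1}^{k-1}\Big(1+\frac j\alpha\Big)\ne0,\]
and the strong mixing coefficients of $(f(x))_{x\in\Z}$ do not decay faster than every power. With $w_i=x_i-\bar x$ and $|w|^2=\sum w_i^2$,
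\[G=\frac{8A}{\sqrt3\,\pi\cD}\,\frac{w_1w_2w_3}{|w|^6}\quad(k=3),\qquad
G=\frac{21A}{64\pi\cD}\,\frac{80\,w_1w_2w_3w_4-|w|^4}{|w|^9}\quad(k=4).\]
\end{corollary}

When $d=2$ and $p$ is uniform, let $\iota:\R^2\to\mathbb C$ be a real-linear map for which $\zeta_z=\iota(z-v)$, $z\in S$, are the three cube roots of unity. This map undoes the shear.

\begin{corollary}[Fcc packing]\label{fcc}
Let $d=2$, assume A1 and A2, and let the law of $\w_{0,0}$ be invariant under permutations of $S$. Put
\[\kappa=\E\Big[\Big(\sum_z\w_{0,0}(z)\zeta_z\Big)^3\Big],\qquad\hat\kappa=\frac2{(\alpha+1)(\alpha+2)}.\]
Then $k=3$ if and only if $\kappa\ne\hat\kappa$. In that case $\gamma=5$ and, with $w_i=\iota(x_i-\bar x)$ and $|w|^2=\sum|w_i|^2$,
\[G=\frac{27\Lambda}{\pi^2}\,\frac{\operatorname{Re}(w_1w_2w_3)}{|w|^8},\qquad\Lambda=\kappa\,\E[f^3]-\frac2{\alpha^2}.\]
If in addition $\sigma^2<5/6$, then $\Lambda$ is nonzero and has the sign of $\kappa-\hat\kappa$.
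\end{corollary}

\begin{remark}
The laws simulated in \cite{Cop,SvL} include $q$ uniform on $\{0.1,0.9\}$, for which $k=4$. They also include a random permutation of $(0.8,0.1,0.1)$, for which $\sigma^2=0.49$ and $\kappa>\hat\kappa$. In both cases the correlations are of exact order $r^{-5}$. For the fcc packing with $\sigma^2\ge5/6$ we prove the expansion, and hence the bound $O(r^{-5})$, but we do not prove that $\Lambda\neq0$. Nor do we prove that $A\ne0$ in the remaining cases with $d\ge2$.
\end{remark}

Earlier exact results are of two kinds. The product form of the steady state was found for special Dirichlet laws in \cite{Cop} and extended in \cite{SvL,ZS,BHL}. Two-point functions can be computed for general laws \cite{RM,SvL,JRS}, and under A2 the steady state is uncorrelated. Calculations of this kind have led to the view that such steady states are short-range correlated \cite{DCP}. In particular, the known source of long-range correlations in conservative dynamics, which is an anisotropy in the equation for the two-point function \cite{GLMS}, is absent here.

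The problem we treat comes from Snoeijer and van Leeuwen \cite{SvL}. They saw that a mismatch of moments acts as a multipole source in a lattice Poisson equation for the higher correlations. For the symmetric triangular packing they solved a simplified equation that ignores the interaction of pairs and triples. This gave a four-point function of order $r^{-5}$, with the angular dependence in Corollary \ref{tri}. They argued that the neglected interactions change only the amplitude, and they left the amplitude undetermined. For the fcc packing they predicted a three-point function of order $r^{-4}$. Corollary \ref{tri} proves the first prediction and Corollary \ref{fcc} disproves the second. We know of no earlier rigorous result on these decay rates.

In our proof the neglected interactions are all absorbed by the matrix $\Psi$. We control $\Psi$ by writing the quenched mean of the walk as a sum of martingale increments, whose variance is computed from two walks in a common environment. This method is used in \cite{FF,RS,JR}. We apply it to the gradient of the quenched mean, and we need all moments. The resulting estimate, Proposition \ref{CZ}, resembles the annealed Calder\'on--Zygmund estimates of stochastic homogenization \cite{DO}.

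The argument starts from an exact form of the Poisson equation. For finitely supported $g$ let
\[h^g_n(y)=\sum_xK_{-n,0}(y,x)g(x).\]
Write $h^x_n$ when $g$ is the indicator of $x$, and put $h_n=h^0_n$.

\begin{proposition}\label{compare}
Assume A1--A3. The joint moments of $f$ of order less than $k$ are those of $\Gamma$. The function $c$ is bounded, and
\begin{equation}\label{series}
c(\bx)=\E[f^k]\sum_{n\ge0}t_n(\bx),\qquad t_n(\bx)=\sum_y\Eh\,\tau\big(\nabla h_n^{x_1}(y),\dots,\nabla h_n^{x_k}(y)\big).
\end{equation}
The series converges absolutely.
\end{proposition}

Proposition \ref{compare} is proved in Section \ref{comparison}. Section \ref{gradient} estimates the gradients in \eqref{series}. Section \ref{asymptotics} contains the proofs of the theorem and the corollaries.

\section{Comparison with the Dirichlet environment}\label{comparison}

Averaged over the environment, $r$ walks in a common environment form a Markov chain on $(\Z^d)^r$. Its $n$-step kernel is
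\[\Pi_r^n(\by,\bx)=\E\prod_{i=1}^rK_{0,n}(y_i,x_i).\]
Each coordinate is a random walk with step law $p$. We denote the $n$-step law of this walk by $p_n$.

Let $\bar h(y)$ and $V_h(y)$ be the mean and the variance of $h(y+z)$ when $z$ has law $p$. Then $V_h(y)$ is comparable to $|\nabla h(y)|^2$. The functions $h_n^g$ obey
\begin{equation}\label{rec}
h^g_{n+1}(y)=\sum_z\w_{-n-1,y}(z)\,h^g_n(y+z)=\overline{h^g_n}(y)+\xi_{-n-1,y}\cdot\nabla h^g_n(y).
\end{equation}
Given $h^g_n$, these variables are independent for different $y$. By A2 their conditional variances are $\sigma^2V_{h^g_n}(y)$. Note also that $0\le h_n\le1$ and $f_n=\sum_yh_n(y)$.

\begin{lemma}\label{basic}
Under A1 and A2, and in particular under $\Ph$, the following hold.
\begin{itemize}
\item[(a)] $\sum_{m\ge n}\sum_y\E|\nabla h_m(y)|^2\le C\sum_y\E[h_n(y)^2]\le C$ for all $n\ge0$.
\item[(b)] $f_n\to f$ in every $L^r$, $r<\infty$.
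\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{rec},
\[\sum_y\E[h_m(y)^2]-\sum_y\E[h_{m+1}(y)^2]=(1-\sigma^2)\sum_y\E[V_{h_m}(y)].\]
Summing over $m\ge n$ gives (a).

For (b) let $\phi(u)=\lambda(u+u^2)$ with $\lambda>0$, and condition on $h_n$. The variable $\phi(h_{n+1}(y))$ has mean
\[\sum_zp(z)\phi(h_n(y+z))-\lambda(1-\sigma^2)V_{h_n}(y),\]
and it lies in an interval of length at most $C\lambda V_{h_n}(y)^{1/2}$. For a small fixed $\lambda$, Hoeffding's lemma therefore gives
\[\E\big[e^{\phi(h_{n+1}(y))}\,\big|\,h_n\big]\le\exp\sum_zp(z)\phi(h_n(y+z)).\]
Multiplying over $y$ shows that $\exp\sum_y\phi(h_n(y))$ is a supermartingale. Thus $\E[e^{\lambda f_n}]\le e^{2\lambda}$ for all $n$, and (b) follows.
\end{proof}

\begin{lemma}\label{dirlemma}
The following hold for $n\ge1$.
\begin{itemize}
\item[(a)] $\Pih_r^n(\by,\bx)\le C_r\,n^{-dr/2}$ for every $r$.
\item[(b)] $\sum_y\Eh[h_n(y)^2]\le Cn^{-1/4}$.
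\item[(c)] Under $\Ph$ the field $f$ has the law of $\Gamma$, and $\Eh[(f-f_n)^2]\le Cn^{-1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Nash's argument \cite{Nash} on $\Z^D$ with $D=dr$. By Example \ref{dirichlet}, the measure $\nu(\bx)=\Eh\prod_{i\le r}\Gamma(x_i)$ is invariant for $\Pih_r$. It is bounded above and below by positive constants. The probability of every step in $S^r$ is bounded below, and $S^r$ contains $0$ and the unit vectors of $\Z^D$. Hence, with norms taken in $\ell^s(\nu)$, a finitely supported $F$ satisfies
\[\|F\|_2^2-\|\Pih_rF\|_2^2=\sum_\bx\nu(\bx)\operatorname{Var}_{\Pih_r(\bx,\cdot)}(F)\ge C^{-1}\|\nabla F\|_2^2.\]
Nash's inequality says that $\|F\|_2^{2+4/D}\le C\|\nabla F\|_2^2\|F\|_1^{4/D}$. Since $\Pih_r$ contracts $\ell^1(\nu)$, iteration gives $\|\Pih_r^n\|_{1\to2}\le Cn^{-D/4}$. The adjoint of $\Pih_r$ in $\ell^2(\nu)$ is a Markov kernel with the same properties and reflected steps, so it obeys the same bound. Therefore $\|\Pih_r^n\|_{1\to\infty}\le Cn^{-D/2}$.

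By translation invariance, the sum in (b) equals $\sum_x\Eh[K_{0,n}(0,x)^2]$. There are at most $Cn^{d/2+1/4}$ sites with $|x-nv|\le n^{1/2+1/(4d)}$, and by (a) each contributes at most $Cn^{-d}$. The other sites contribute at most their $p_n$-probability, which decays faster than any power of $n$. This proves (b).

The variables $\sum_y\Gamma(y)h_n^x(y)$, $x\in\Z^d$, have the law of $\Gamma$. Their mean square distance from $f_n(x)$ is $\alpha^{-1}\sum_y\Eh[h_n(y)^2]$, which tends to $0$. This identifies the law of $f$. Finally, $f=\sum_yh_n(y)f'(y)$, where $f'$ is the steady state built from the levels before $-n$. The field $f'$ is independent of $h_n$ and has the law of $\Gamma$. So $\Eh[(f-f_n)^2]=\alpha^{-1}\sum_y\Eh[h_n(y)^2]$.
\end{proof}

From now on we write $\Pi=\Pi_k$ and $\Pih=\Pih_k$.

\begin{proof}[Proof of Proposition \ref{compare}]
We have $\E\prod_{i\le r}f_n(x_i)=\sum_\by\Pi_r^n(\by,\bx)$. If $r<k$ then $\Pi_r=\Pih_r$, so the first claim follows from Lemmas \ref{basic}(b) and \ref{dirlemma}(c). Boundedness of $c$ follows from H\"older's inequality.

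The kernels $\Pi(\by,\cdot)$ and $\Pih(\by,\cdot)$ agree unless all $k$ walks are at one site $y$. In that case their difference at $(y+z_1,\dots,y+z_k)$ is
\[T(\bz)=\E\prod_i\w_{0,0}(z_i)-\Eh\prod_i\w_{0,0}(z_i).\]
Expand the products $\prod_i(\bar h^i(y)+\xi_{0,0}\cdot\nabla h^i(y))$ and use that the moments of order less than $k$ agree. For any functions $h^1,\dots,h^k$ this gives
\begin{equation}\label{Ttau}
\sum_\bz T(\bz)\prod_ih^i(y+z_i)=\tau\big(\nabla h^1(y),\dots,\nabla h^k(y)\big).
\end{equation}
Now sum the identity $\Pi^n-\Pih^n=\sum_{j<n}\Pi^{n-1-j}(\Pi-\Pih)\Pih^j$ over the starting configuration. The result is
\[\E\prod_if_n(x_i)-\Eh\prod_if_n(x_i)=\sum_{j<n}\E[f_{n-1-j}^k]\,t_j(\bx).\]
The gradients are bounded, so $|t_j(\bx)|\le C\sum_y\Eh|\nabla h_j(y)|^2$. This is summable in $j$ by Lemma \ref{basic}(a). Let $n\to\infty$ and use dominated convergence.
\end{proof}

By \eqref{Ttau}, $t_j(\bx)=\sum_{y,\bz}T(\bz)\Pih^j\big((y+z_i)_i,\bx\big)$. Hence $t_{j+n}=t_j\Pih^n$, and \eqref{series} implies
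\begin{equation}\label{step}
c(\bx)=\sum_\by c(\by)\,\Pih^n(\by,\bx)+\E[f^k]\sum_{j<n}t_j(\bx).
\end{equation}

\section{Bound on the gradient of the quenched mean}\label{gradient}

Throughout this section the environment has law $\Ph$. We use two inequalities from \cite{Bur}. If $r\ge2$ and $N$ is a martingale with $N_0=0$ and differences $\Delta_j$, then
\begin{equation}\label{burk}
\begin{gathered}
\sup_jE|N_j|^r\le C_rE\Big[\Big(\sum_j|\Delta_j|^2\Big)^{r/2}\Big],\\
E\Big[\Big(\sum_jE\big[|\Delta_j|^2\,\big|\,\mathcal F_{j-1}\big]\Big)^{r/2}\Big]\le C_r\sup_jE|N_j|^r.
\end{gathered}
\end{equation}

Define vectors $\mu_m(x)\in\R^d$ and nonnegative variables $W_M$ and $W$ by
\[\mu_m(x)=\big(K_{0,m}(e_a,x)-K_{0,m}(0,x)\big)_{a\le d},\qquad W_M=\sum_{m\ge M}\sum_x|\mu_m(x)|^2,\qquad W=W_0.\]
Since $\sum_x\mu_m(x)=0$, the matrix $\Psi_n$ with rows $E^\w_{e_a}[X_n]-E^\w_0[X_n]$ satisfies
\begin{equation}\label{Psi}
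\Psi_nb=b+\sum_{m<n}\sum_x\mu_m(x)\,(\xi_{m,x}\cdot b),\qquad b\in\R^d.
\end{equation}
The summands, ordered first by $m$ and then by $x$, are martingale differences.

\begin{lemma}\label{Wlemma}
The variable $W$ has all moments, and $\Eh[W^{k/2-1}W_M]\le CM^{-1/8}$ for $M\ge1$. The matrices $\Psi_n$ converge in every $L^r(\Ph)$. If $d=1$, their limit $\Psi$ has the law of $\Gamma(0)$.
\end{lemma}

\begin{proof}
Translation invariance gives $\sum_x\Eh|\mu_m(x)|^2=\sum_y\Eh|\nabla h_m(y)|^2$. By Lemmas \ref{basic}(a) and \ref{dirlemma}(b),
\begin{equation}\label{Wtail}
\Eh[W_M]\le CM^{-1/4}.
\end{equation}

Let $d\ge2$. Lemma \ref{dirlemma}(a) gives $\|K_{0,m}(0,x)\|_{L^r}\le C_rm^{-d/2}$ for every $r$, and at most $(m+1)^d$ sites $x$ can be reached. Using this with large $r$, we get
\[\Big\|\sum_xK_{0,m}(0,x)^2\Big\|_{L^r}\le\big\|\max_xK_{0,m}(0,x)\big\|_{L^r}\le C_{r,\e}\,m^{-d/2+\e}\]
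for all $r$ and all $\e>0$. So the block $B_j=W_{2^j}-W_{2^{j+1}}$ satisfies $\|B_j\|_{L^{2r}}\le C_{r,\e}2^{\e j}$. On the other hand, $\|B_j\|_{L^1}\le C2^{-j/4}$ by \eqref{Wtail}. If $\e$ is small, interpolation shows that $\|B_j\|_{L^r}$ decays geometrically. Hence $W\in L^r$.

Let $d=1$. We use the well-known duality between averaging and mass transport. One step of \eqref{rec} has the form $h'(y)=h(y)+q_y\nabla h(y)$, so
\[\nabla h'(y)=(1-q_y)\nabla h(y)+q_{y+1}\nabla h(y+1).\]
Thus the gradient evolves as the mirror image of the $q$-model. Starting from $h(y)=y$, we find that $\Psi_n$ has the law of $f_n$. In particular the martingale $\Psi_n$ is bounded in every $L^r$, and its limit has the law of $\Gamma(0)$. Its predictable quadratic variation is $\sigma^2\cD\,W$. The second inequality in \eqref{burk} shows that $W$ has all moments.

In every dimension, convergence of $\Psi_n$ now follows from \eqref{Psi} and the first inequality in \eqref{burk}. Finally,
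\[\Eh[W^{k/2-1}W_M]\le\Eh[W^{k-1}]^{1/2}\,\Eh[W_M]^{1/2}\le CM^{-1/8}.\qedhere\]
\end{proof}

Let $\Psi_{n,y}$ be the matrix $\Psi$ for the environment seen from the space-time point $(n,y)$. The next result says that the quenched gradient of a smooth function is close to its averaged gradient multiplied by $\Psi$.

\begin{proposition}\label{CZ}
Let $\ell\ge1$, $x_0\in\Z^d$ and $g=p_\ell(x_0-\cdot)$. Put $u_n(y)=p_{\ell+n}(x_0-y)$. Then
\begin{align}
\sum_{n\ge0}\sum_y|\nabla u_n(y)|^k&\le C\ell^{-\gamma/2},\label{size}\\
\sum_{n\ge0}\sum_y\Eh\big|\nabla h_n^g(y)-\Psi_{-n,y}\nabla u_n(y)\big|^k&\le C\ell^{-\gamma/2-1/(16k)}.\label{error}
\end{align}
\end{proposition}

\begin{proof}
The characteristic function of $p$ has modulus at most $e^{-|\theta|^2/C}$ on $[-\pi,\pi]^d$. The Hausdorff--Young inequality therefore gives
\begin{equation}\label{HY}
\|\nabla^jp_n\|_{\ell^k}\le Cn^{-(d+j)/2+d/(2k)},\qquad j=1,2.
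\end{equation}
The case $j=1$ proves \eqref{size}.

Set $U(n,y)=\nabla u_n(y)$ for $n\ge0$ and $U(n,y)=0$ for $n<0$. Let $\|\cdot\|$ be the norm of $\ell^k(\Z\times\Z^d)$. By \eqref{HY}, a unit shift in space changes $U$ by at most $C\ell^{-\gamma/(2k)-1/2}$ in this norm. Since $u_{n+1}-u_n=v\cdot\nabla u_n$, the same is true of a unit shift in time, apart from the jump at $n=0$. That jump has norm at most $C\ell^{-\gamma/(2k)-1/k}$. Consequently, for $|x|\le m+1$,
\begin{equation}\label{shift}
\|U(\cdot-m-1,\cdot+x)-U\|^k\le C\ell^{-\gamma/2}\min\{1,(m+1)^k/\ell\}.
\end{equation}

Fix $(n,y)$, and let $\mu'$, $\xi'$ and $W'$ refer to the environment seen from $(-n,y)$. The process $\sum_x\mu'_m(x)u_{n-m}(y+x)$ equals $\nabla u_n(y)$ at $m=0$ and $\nabla h^g_n(y)$ at $m=n$. Its increment from $m$ to $m+1$ is
\[\sum_x\mu'_m(x)\big(\xi'_{m,x}\cdot U(n-m-1,y+x)\big).\]
Subtract \eqref{Psi} with $b=U(n,y)$. With $\Delta(m,x)=U(n-m-1,y+x)-U(n,y)$, we obtain
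\[\nabla h_n^g(y)-\Psi_{-n,y}\nabla u_n(y)=\sum_{m\ge0}\sum_x\mu'_m(x)\big(\xi'_{m,x}\cdot\Delta(m,x)\big).\]
The vectors $\Delta(m,x)$ are deterministic and $\xi'$ is bounded. Apply \eqref{burk}, and then Jensen's inequality with the weights $|\mu'_m(x)|^2/W'$. The $k$-th moment of the last sum is at most
\[C\,\Eh\Big[\Big(\sum_{m,x}|\mu'_m(x)|^2|\Delta(m,x)|^2\Big)^{k/2}\Big]\le C\sum_{m,x}\Eh\big[W^{k/2-1}|\mu_m(x)|^2\big]\,|\Delta(m,x)|^k.\]
The expectations on the right do not depend on $(n,y)$, and they vanish for $|x|>m+1$. Sum over $(n,y)$ and use \eqref{shift}. The terms with $m<\ell^{1/(2k)}$ contribute at most $C\ell^{-\gamma/2-1/2}$. By Lemma \ref{Wlemma}, the remaining terms contribute at most $C\ell^{-\gamma/2-1/(16k)}$.
\end{proof}

\section{Asymptotics of the correlation function}\label{asymptotics}

Let $\bx$ have large diameter $L$. We call a quantity {\sl negligible} if it is $O(L^{-M})$ for every $M$, uniformly in $\bx$.

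Fix $\e>0$ and $n\le L^2$. Consider the $n$-step trajectories of $k$ walks that end at $\bx$, from all starting configurations. Call such a trajectory {\sl straight} if
\[|X^i_j-x_i+(n-j)v|\le\sqrt n\,L^\e\qquad\text{for all }i\le k\text{ and }j\le n.\]
There are only polynomially many possible starting configurations, and each coordinate is a random walk with step law $p$. By Hoeffding's inequality, the trajectories that are not straight have negligible total weight. This holds under $\Pih$ and also for $k$ independent walks.

The trajectories that contribute to $t_j(\bx)$ start from a configuration of diameter at most $2$. If $\delta>\e$ and $j\le L^{2-2\delta}$, they cannot be straight. Hence \eqref{step} gives, for each $\delta>0$,
\begin{equation}\label{free}
c(\bx)=\sum_\by c(\by)\,\Pih^n(\by,\bx)+\text{negligible},\qquad n\le L^{2-2\delta}.
\end{equation}

We first treat points that are well separated.

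\begin{lemma}\label{separated}
There is a $\delta>0$ such that $c(\bx)=G(\bx)+O(L^{-\gamma-\eta})$ whenever $|x_i-x_j|\ge L^{1-3\delta}$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Use \eqref{free} with $n=\ell=\lfloor L^{2-8\delta}\rfloor$, and take $\e=\delta/2$. On a straight trajectory no two walks are ever at the same site. Its weight under $\Pih$ is therefore the same as for independent walks. So, up to a negligible error, $c(\bx)$ equals
\[\sum_\by c(\by)\prod_ig_i(y_i)=\E[f^k]\sum_{n\ge0}\sum_y\Eh\,\tau\big(\nabla h_n^{g_1}(y),\dots,\nabla h_n^{g_k}(y)\big),\]
where $g_i=p_\ell(x_i-\cdot)$. The equality holds by \eqref{series} and multilinearity.

We replace the $k$ gradients one at a time by the approximations in Proposition \ref{CZ}. Apply H\"older's inequality jointly in $n$, $y$ and $\w$. By \eqref{size}, \eqref{error} and the finiteness of $\Eh|\Psi|^k$, the total error is $O(\ell^{-\gamma/2-1/(16k^2)})$. By \eqref{defA}, what remains is
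\begin{equation}\label{riemann}
\sum_{n\ge\ell}\sum_yA\big(\nabla[p_n(x_1-\cdot)](y),\dots,\nabla[p_n(x_k-\cdot)](y)\big).
\end{equation}

Expanding the characteristic function of $p$ to third order in the proof of \eqref{HY} gives the local limit estimate
\[\big\|\nabla[p_n(x-\cdot)]+\partial\varphi_n(x-\cdot-nv)\big\|_{\ell^k}\le Cn^{-(d+2)/2+d/(2k)}.\]
Let $I(t)$ be the inner integral in \eqref{defG}. We may replace the gradients in \eqref{riemann} by the Gaussian ones, and then the sum over $y$ by an integral. Each replacement costs $O(n^{-\gamma/2-3/2})$, and the shift by $nv$ disappears in the integral. So the $n$-th term is $I(n)+O(n^{-\gamma/2-3/2})$. Moreover,
\[|I'(t)|\le Ct^{-\gamma/2-2}\qquad\text{and}\qquad|I(t)|\le Ct^{-\gamma/2-1}e^{-L^2/(Ct)}.\]
Hence \eqref{riemann} equals $G(\bx)+O(\ell^{-\gamma/2-1/2})$.

We have shown that $c(\bx)=G(\bx)+O(\ell^{-\gamma/2-1/(16k^2)})$. It remains to choose $\delta$ so small that $(1-4\delta)(\gamma+1/(8k^2))>\gamma$.
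\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Lemma \ref{separated}, and let $n=\lfloor L^{2-2\delta}\rfloor$ and $\e=\delta/(dk)$. In \eqref{free} we may restrict the sum to those $\by$ with $|y_i-x_i+nv|\le\sqrt n\,L^\e$ for all $i$. Such a $\by$ has diameter between $L/2$ and $2L$. Smoothness and homogeneity of $G$ give $G(\by)=G(\bx)+O(L^{-\gamma-\eta})$.

Call $\by$ {\sl crowded} if two of its points are within distance $2L^{1-3\delta}$ of each other. By Lemma \ref{dirlemma}(a), the crowded configurations have total weight at most
\[Cn^{-dk/2}\big(\sqrt n\,L^\e\big)^{d(k-1)}L^{(1-3\delta)d}\le CL^{-\delta}.\]
Lemma \ref{separated} applies to the other configurations. Also, by Lemma \ref{dirlemma}(c) and H\"older's inequality,
\[\sum_\by\Pih^n(\by,\bx)=\Eh\prod_if_n(x_i)=\hat\rho(\bx)+O(L^{-\eta}).\]
Let $s(L)$ be the supremum of $|c|$ over configurations of diameter at least $L$. We conclude that
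\begin{equation}\label{boot}
|c(\bx)-\hat\rho(\bx)G(\bx)|\le CL^{-\gamma-\eta}+CL^{-\delta}s(L/2).
\end{equation}
In particular, $s(L)\le CL^{-\gamma}+CL^{-\delta}s(L/2)$ for large $L$. Since $s$ is bounded, induction over dyadic scales gives $s(L)\le CL^{-\gamma}$. Inserting this in \eqref{boot} proves the estimate.

Now suppose that $G\equiv0$. Set $x_k=0$ and restrict the integral in \eqref{defG} to $t>t_0$. The Fourier transform of the result in $x_1,\dots,x_{k-1}$ is a nonzero constant times
\[A(\theta_1,\dots,\theta_k)\,e^{-t_0Q}/Q,\qquad Q=\tfrac12\sum_{i=1}^k\theta_i\cdot\cD\theta_i,\qquad\theta_k=-\theta_1-\dots-\theta_{k-1}.\]
As $t_0\to0$, the truncated integrals converge as tempered distributions. The limit is supported at the origin, because $G\equiv0$. So $A/Q$ is a polynomial, and $A(\theta_1,\dots,\theta_k)$ vanishes at all complex points with $\sum\theta_i=0$ and $Q=0$. Since $k\ge3$, one such point is $\theta_j=e^{2\pi\mathrm ij/k}u$, for any $u\in\R^d$. Thus $A(u,\dots,u)=0$ for all $u$. As $A$ is symmetric, $A=0$. The converse is clear.
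\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
The Beta case is Lemma \ref{dirlemma}(c). Otherwise $\tau=\E[q^k]-\Eh[q^k]\ne0$. Lemma \ref{Wlemma} gives $\Eh[\Psi^k]=\prod_{j<k}(1+j/\alpha)$, and the formula for $A$ follows.

By Theorem \ref{main} there are configurations of diameter $L\to\infty$ with $|c(\bx)|\ge L^{-\gamma}/C$. Split such a configuration at its largest gap, which is at least $L/k$. The moments of order less than $k$ are those of $\Gamma$. Therefore $c(\bx)$ is the covariance of the products of the $f(x_i)$ on the two sides of the gap. These products are bounded in $L^4$. So their covariance is at most a constant times the square root of the strong mixing coefficient across the gap. This proves the claim about mixing.

To compute $G$, put $s=t\cD$ and let $Z$ be a centered Gaussian variable with variance $s/k$. Integration over $y$ gives
\[G=\frac A{\cD\sqrt k}\int_0^\infty(2\pi s)^{-(k-1)/2}s^{-k}e^{-|w|^2/(2s)}\,E\Big[\prod_i(w_i-Z)\Big]\,ds.\]
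Since $\sum w_i=0$, the expectation is $w_1w_2w_3$ for $k=3$. For $k=4$ it is $w_1w_2w_3w_4-|w|^2s/8+3s^2/16$. The remaining integrals are Gamma integrals, and they give the stated formulas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fcc}]
The symmetric $3$-tensors on the plane that are invariant under the symmetries of the triangle $S$ are the multiples of
\[\Theta=\tfrac13\sum_{z\in S}(z-v)^{\otimes3}.\]
Extending multilinear forms to complex arguments, we have $\Theta(\iota,\iota,\iota)=1$. Thus $\E[\xi_{0,0}^{\otimes3}]=\kappa\Theta$. The third moments of the Dirichlet law give $\Eh[\xi_{0,0}^{\otimes3}]=\hat\kappa\Theta$. Hence $k=3$ exactly when $\kappa\neq\hat\kappa$, and then $\tau=(\kappa-\hat\kappa)\Theta$.

Let $\widehat E_\bz$ and $\widehat P_\bz$ refer to the chain $\Pih$ started from $\bz\in S^3$. By \eqref{Ttau} and Lemma \ref{Wlemma},
\[A(a_1,a_2,a_3)=\E[f^3]\lim_{n\to\infty}\sum_\bz T(\bz)\,\widehat E_\bz\prod_{i=1}^3a_i\cdot\big(X^i_n-(n+1)v\big).\]
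This form has the symmetries of the triangle, so $A=\Lambda\Theta$ with $\Lambda=A(\iota,\iota,\iota)$.

Take $a_i=\iota$. At $n=0$ the sum over $\bz$ equals $\kappa-\hat\kappa$. In each step the three complex factors receive centered increments. The product of any two of these increments has mean zero, because rotation by $2\pi/3$ gives $\Eh[(\iota\xi_{0,0})^2]=0$. The product of all three has mean $\hat\kappa$ if the three walks are at one site, and mean zero otherwise. Therefore
\begin{equation}\label{Lambda}
\Lambda=\E[f^3]\,(\kappa-\hat\kappa+\hat\kappa b),\qquad b=\sum_{n\ge0}\sum_\bz T(\bz)\,\widehat P_\bz\{X_n^1=X_n^2=X_n^3\}.
\end{equation}
By translation invariance, $b=\sum_nt_n(0,0,0)$. So \eqref{series} gives $\E[f^3]\,b=\E[f^3]-\Eh[f^3]$. Since $\Eh[f^3]=(\alpha+1)(\alpha+2)/\alpha^2$, we obtain $\Lambda=\kappa\E[f^3]-2/\alpha^2$.

Next we compute $G$ in the coordinate $\iota$. A lattice cell has area $3\sqrt3/2$. The change of variables thus contributes the factor $(3\sqrt3/2)^2=27/4$. The Gaussian density becomes $(\pi t)^{-1}e^{-|x|^2/t}$, and $\Theta(a_1,a_2,a_3)$ becomes $\frac14\operatorname{Re}(a_1a_2a_3)$. A centered, rotation invariant complex Gaussian $Z$ satisfies $E\prod_i(w_i-Z)=w_1w_2w_3$. Hence
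\[G=\frac{27}4\cdot\frac\Lambda4\operatorname{Re}(w_1w_2w_3)\int_0^\infty\Big(\frac2t\Big)^3\frac{e^{-|w|^2/t}}{3(\pi t)^2}\,dt=\frac{27\Lambda}{\pi^2}\,\frac{\operatorname{Re}(w_1w_2w_3)}{|w|^8}.\]

It remains to find the sign of $\Lambda$. Let $M_h(y)=\Theta(\nabla h(y),\nabla h(y),\nabla h(y))$. This is the third central moment of the three values of $h$ on $y+S$. Define
\[\beta=\sum_{n,y}\Eh[M_{h_n}(y)],\qquad\beta'=\sum_{n,y}\Eh[\bar h_n(y)V_{h_n}(y)].\]
Both series converge absolutely by Lemma \ref{basic}(a). We have $b=(\kappa-\hat\kappa)\beta$, so \eqref{Lambda} reads
\[\Lambda=\E[f^3](\kappa-\hat\kappa)(1+\hat\kappa\beta).\]
We must show that $1+\hat\kappa\beta>0$, and we may assume that $\beta<0$.

Given $h_n=h$, the $\Ph$-mean of $h_{n+1}(y)^3$ is $\bar h^3+3\sigma^2\bar hV_h+\hat\kappa M_h$, evaluated at $y$. The average of $h^3$ over $y+S$ is $\bar h^3+3\bar hV_h+M_h$. Subtract, sum over $y$ and $n$, and use Lemma \ref{dirlemma}(b). This gives
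\begin{equation}\label{cubic}
3(1-\sigma^2)\beta'+(1-\hat\kappa)\beta=1.
\end{equation}
Write the three deviations of $h\ge0$ from $\bar h$ as $d_1$, $d_2$ and $-s$, where $-s$ is the smallest. Then $d_1+d_2=s$ and $0\le s\le\bar h$. It follows that $V_h\ge s^2/2$ and $M_h=-s\,d_1d_2\ge-s^3/4$. Hence $\bar hV_h\ge-2M_h$, and so $\beta'\ge2|\beta|$. Now \eqref{cubic} gives $|\beta|\,(5-6\sigma^2+\hat\kappa)\le1$. If $\sigma^2<5/6$, then $\hat\kappa|\beta|<1$, as required.
\end{proof}

\end{document}
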